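\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dmc}{\dim_{\mathrm{mc}}}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\gr}{gr}
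\DeclareMathOperator*{\hocolim}{hocolim}

\title[Macroscopic dimension of fiber bundles]{Macroscopic dimension of fiber bundles\\ over large manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a bounded error, how much macroscopic dimension can be lost in passing from a large closed manifold to the total space of a fiber bundle over it. Let $\xi$ be a bundle with closed $d$-dimensional fiber, and let $g$ be the nilpotence order of its rational Euler class. Consider the bundles induced from $\xi$ over manifolds that dominate a given aspherical $n$-manifold. We prove that their least macroscopic dimension lies between $\lfloor n/g\rfloor$ and $\lceil n/g\rceil+d$ when $g$ is finite, and that it is at most $d+1$ when $g$ is infinite. This settles, for all fibers and all structure groups, the quantitative form of a question that Gromov asked about circle bundles. For example, flat linear bundles of odd spheres can lose half of the dimension and no more. For a compact structure group, either nothing is lost or all but a bounded amount can be lost. The main tool is a quantitative version of Goodwillie's theorem on cyclic homology, in which the circle is replaced by an arbitrary family of manifolds.
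\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gromov and Lawson \cite{GL80} discovered that a closed spin manifold with sufficiently large covering spaces has no metric of positive scalar curvature. Gromov \cite{Gro96} later proposed to measure this largeness by a dimension. The \emph{macroscopic dimension} $\dmc Z$ of a complete Riemannian manifold $Z$ is the least $k$ such that $Z$ has a uniformly bounded open cover of multiplicity at most $k+1$. Equivalently, it is the least $k$ such that $Z$ maps continuously to a $k$-dimensional complex with uniformly bounded fibers. The universal cover of a closed aspherical $n$-manifold has macroscopic dimension $n$. See \cite{Dra11} for the relation to essential manifolds.

A bundle with compact fiber is quasi-isometric to its base, but macroscopic dimension is not invariant under quasi-isometries. Gromov asked whether a circle bundle over a large manifold is again large \cite{Gro23}; see \cite{ABG24} for related questions about Urysohn width. Kumar and Sen \cite{KS25} showed that it need not be. Using symplectic geometry, they constructed large $n$-manifolds, for every $n\ge 4$, carrying circle bundles of positive scalar curvature and of macroscopic dimension at most $\lceil n/2\rceil+1$. On the other hand, nothing is lost if the bundle has a section or if its fiber has nonzero Euler characteristic. This leaves the following problem. \emph{For a given kind of bundle, how far can the macroscopic dimension drop, and which invariant of the bundle decides this?} We know of no earlier answer for sphere bundles of higher dimension or for flat bundles.

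Our approach comes from cyclic homology. A map from a circle bundle to a space $Y$ is a family of loops in $Y$, so it is classified by the homotopy orbits of the free loop space. Goodwillie \cite{Goo85} proved that, rationally and after inverting the Euler class, the equivariant homology of the free loop space depends only on $\pi_1Y$. For a general fiber $F$, the role of the Hochschild complex is played by the Loday construction of $F$ \cite{Lod89,Pir00}. We study this construction over the base of a bundle, and we count how many powers of the Euler class are needed to annihilate each stage of its weight filtration.

We now fix some language. Let $\xi$ be a smooth bundle over a connected CW complex $B$, whose fiber is a closed connected manifold $F$ of dimension $d\geq 1$. A \emph{$\xi$-bundle} is a pullback of $\xi$. For example, if $\xi$ is the universal bundle for a structure group, then the $\xi$-bundles are all the bundles with that structure group. The bundle $\xi$ has an Euler class with coefficients in the reduced rational chains of the fibers. We call its nilpotence order the \emph{rational genus} $g(\xi)\in\{1,2,\dots,\infty\}$, see Definition~\ref{def:genus}. For an oriented sphere bundle, it is the least $N$ such that $e^N=0$ in rational cohomology.

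Let $X$ be a closed connected oriented aspherical $n$-manifold. Consider a closed connected oriented $n$-manifold $M$, a map $f\colon M\to X$ of nonzero degree that is surjective on fundamental groups, and a $\xi$-bundle $p\colon E\to M$. Write $\widehat M$ and $\widehat E$ for the covers pulled back from the universal cover $\widetilde X$. One always has $\dmc\widehat M=n$. We define
\[
\md_\xi(X)=\min\ \dmc\widehat E ,
\]
where the minimum is taken over all such $M$, $f$ and $E$. Our main result computes this number up to an error that does not depend on $n$.

\begin{thmx}\label{thmA}
Let $n\ge 2$ and $g=g(\xi)$. If $g$ is finite, then
\[
\left\lfloor \frac ng\right\rfloor\ \le\ \md_\xi(X)\ \le\ \left\lceil \frac ng\right\rceil+d .
\]
If $g$ is infinite, then $\md_\xi(X)\le d+1$.
\end{thmx}

In particular, $\md_\xi(T^n)/n$ converges to $1/g(\xi)$, where we set $n/\infty=0$ for every $n$. All values of $g$ occur, for sphere bundles of any odd dimension. The number $\lceil n/2\rceil+1$ found by Kumar and Sen is our upper bound for $d=1$ and $g=2$. When $B$ is simply connected, we can also control the fundamental group.

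\begin{thmx}\label{thmB}
Suppose that $B$ is simply connected and $n\ge 4$. Set
\[
k=d+\max\{2,\lceil n/g(\xi)\rceil\}.
\]
There is a map $f\colon M\to X$ of nonzero degree, which is an isomorphism on fundamental groups, and a $\xi$-bundle $p\colon E\to M$ such that $fp$ is homotopic to a map into the $k$-skeleton of $X$. If $F$ is simply connected, then the universal covers satisfy $\dmc\widetilde M=n$ and $\dmc\widetilde E\le k$.
\end{thmx}

The upper bounds rest on three steps. (1) The Euler class annihilates each layer of positive weight in the Loday construction of $\xi$ (Proposition~\ref{prop:filtration}). (2) Consequently, in a range of degrees governed by $g(\xi)$, every rational homology class of a finite complex is swept out by maps from the fibers of $\xi$ into the $k$-skeleta of its simplices (Theorem~\ref{thm:lifting}). (3) Such a sweepout can be parametrized by a manifold (Theorem~\ref{thm:realization}). The lower bound adapts Schwarz's fiberwise join \cite{Sch66} to cohomology with compact supports.

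For the universal circle bundle, step (2) is a consequence of Goodwillie's theorem. That theorem was used in a related way by Frauenfelder and Pajitnov \cite{FP17} for rationally inessential manifolds. Our contribution is the treatment of arbitrary fibers and structure groups, and the rate $1/g$ with matching upper and lower bounds.

The rational genus is often easy to compute. For compact structure groups there is a dichotomy.

\begin{thmx}\label{thmC}
Let $\xi$ be the universal bundle associated to a smooth action of a compact Lie group $G$ on $F$. If a maximal torus of $G$ fixes a point of $F$, then $\md_\xi(X)=n$. Otherwise $\md_\xi(X)\le d+1$. Equality holds in the latter bound for the action of $SO(d+1)$ on an odd sphere $S^d$, provided that $X$ is nonpositively curved and $n\ge d+1$.
\end{thmx}

Intermediate rates appear for flat bundles.

\begin{thmx}\label{thmD}
Let $d$ be odd. For flat $S^d$-bundles with holonomy in $SL_{d+1}(\R)$, we have
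\[
\lfloor n/2\rfloor\le\md_\xi(X)\le\lceil n/2\rceil+d .
\]
For flat $S^d$-bundles with holonomy in $\Diff_+(S^d)$, we have $\md_\xi(X)\le d+1$.
\end{thmx}

\subsection{Outline}
In Section~\ref{sec:genus}, we define the rational genus and record its formal properties. In Section~\ref{sec:loday}, we filter the Loday construction of a bundle and carry out step (1). In Section~\ref{sec:upper}, we carry out steps (2) and (3) and deduce the upper bounds. Section~\ref{sec:lower} contains the lower bounds and completes the proofs of Theorems~\ref{thmA} and~\ref{thmB}. In Section~\ref{sec:computations}, we compute the genus in examples and prove Theorems~\ref{thmC} and~\ref{thmD}.

\subsection{Scope and further questions}
We point out three things that our results do not determine.

\subsubsection{The additive constant}
For finite $g$, the bounds in Theorem~\ref{thmA} differ by at most $d+1$. We do not know the exact value of $\md_\xi(X)$ in general.

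\subsubsection{The degree}
The manifold $M$ is produced by the proof, and we do not control the degree of $f$. Our argument averages over symmetric groups, so it does not apply as it stands when the degree is prescribed.

\subsubsection{Real analytic holonomy}
It is an open problem whether the square of the rational Euler class vanishes for flat circle bundles with real analytic holonomy, see \cite{KMM26}. We do not solve it, but Theorem~\ref{thmA} gives it a geometric form. The square vanishes if and only if $\md_\xi(T^n)/n\to 1/2$ for these bundles, and all powers are nonzero if and only if $\md_\xi(T^n)$ is bounded.

\subsection{Conventions}
Manifolds are smooth. Chains, cochains, homology and cohomology have rational coefficients. Complexes are graded cohomologically, so chains lie in nonpositive degrees. A complex is \emph{in degrees $\ge m$} if its cohomology vanishes below degree $m$. This property is preserved by extensions, filtered colimits and homotopy limits. A cover of a closed manifold is given a lifted Riemannian metric, and the choice does not affect $\dmc$.

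\section{The rational genus of a bundle}\label{sec:genus}

In this section, we attach an Euler class to an arbitrary bundle and use it to define the rational genus. We then isolate the nilpotence lemma that drives the upper bounds.

\subsection{The Euler class}

\begin{notation}
Let $\cD$ be the derived $\infty$-category of $\Q$-vector spaces. For a small $\infty$-category $I$, we write $\cD^I$ for the functor category. It is stable and symmetric monoidal for the pointwise tensor product, with unit $\one$. We write $\Gamma(I;V)=\lim_IV$. Thus $H^m\Gamma(I;V)$ is the group of homotopy classes of maps $\one\to V[m]$.
\end{notation}

We regard $B$ as an $\infty$-groupoid. The bundle $\xi$ then determines a functor $b\mapsto F_b$ from $B$ to spaces, and hence an object $C_*(F_\bullet)$ of $\cD^B$ with an augmentation to $\one$.

\begin{defin}\label{def:genus}
The \emph{Euler class} of $\xi$ is the map $\epsilon$ in the cofiber sequence
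\[
C_*(F_\bullet)\longrightarrow\one\overset{\epsilon}{\longrightarrow}J
\]
in $\cD^B$. We write $\epsilon^N\colon\one\to J^{\otimes N}$ for its $N$-th tensor power, so $\epsilon^0$ is the identity of $\one$. The \emph{rational genus} $g(\xi)$ is the least $N$ such that $\epsilon^N$ is null. It is $\infty$ if there is no such $N$.
\end{defin}

Note that $g(\xi)\geq 1$, and that the genus cannot increase under pullback.

\begin{exm}\label{exm:sphere}
If $\xi$ is an oriented $S^d$-bundle, then $J\simeq\one[d+1]$, and $\epsilon$ is the usual Euler class $e\in H^{d+1}(B)$ up to sign. Hence $g(\xi)$ is the least $N$ with $e^N=0$.
\end{exm}

Let $\xi^{*N}$ be the $N$-fold fiberwise join of $\xi$. It is the associated bundle with fiber $F^{*N}$. We write its points as $t_1y_1+\dots+t_Ny_N$, where the $y_i$ lie in one fiber of $\xi$, $t_i\ge 0$ and $\sum t_i=1$.

\begin{lem}\label{lem:join}
We have $g(\xi)\le N$ if and only if the augmentation $C_*(F_\bullet^{*N})\to\one$ has a section in $\cD^B$. In that case the unit $\one\to C^*(F_\bullet^{*N})$ has a retraction.
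\end{lem}

\begin{proof}
The join $F*F'$ is naturally the homotopy pushout of $F\leftarrow F\times F'\to F'$. So the augmentation of $C_*(F_\bullet^{*N})$ is the $N$-fold pushout product of the augmentation of $C_*(F_\bullet)$. The cofiber of a pushout product is the tensor product of the cofibers. This gives a cofiber sequence
\[
C_*(F_\bullet^{*N})\longrightarrow\one\overset{\epsilon^N}{\longrightarrow}J^{\otimes N},
\]
whose first map has a section exactly when the second is null. The last statement follows by taking duals.
\end{proof}

\begin{rem}
Schwarz \cite{Sch66} showed that his genus of $\xi$ is the least $N$ for which $\xi^{*N}$ has a section. So $g(\xi)$ is a stable rational version of the Schwarz genus. Up to normalization, it is the module sectional category studied in \cite{FGKV06} for simply connected spaces. It is also a nilpotence exponent of the kind that appears in Mathew's theory of descent \cite{Mat16}.
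\end{rem}

\subsection{Exponents}

Let $I$ be a small category. We regard $J$ and $\epsilon$ as lying in $\cD^{I\times B}$ by pulling back along the projection to $B$.

\begin{defin}
An object $V$ of $\cD^{I\times B}$ has \emph{exponent at most $a$} if the map $\epsilon^a\otimes V\colon V\to J^{\otimes a}\otimes V$ is null.
\end{defin}

\begin{lem}\label{lem:exponent}
\leavevmode
\begin{enumerate}
\item If $V$ has exponent at most $a$, then so does every shift of $V$, every retract of $V$, and every tensor product $U\otimes V$.
\item If $C_*(F_\bullet)\otimes V\to V$ has a section, then $V$ has exponent at most $1$.
\item If $V'\to V\to V''$ is a cofiber sequence in which $V'$ and $V''$ have exponents at most $a'$ and $a''$, then $V$ has exponent at most $a'+a''$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from the naturality of $\epsilon^a\otimes V$ in $V$. For the second, tensor the cofiber sequence of Definition~\ref{def:genus} with $V$.

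For the third, the composite $V\to J^{\otimes a''}\otimes V\to J^{\otimes a''}\otimes V''$ factors through $\epsilon^{a''}\otimes V''$, so it is null. Hence $\epsilon^{a''}\otimes V$ lifts to a map $V\to J^{\otimes a''}\otimes V'$. It follows that $\epsilon^{a'+a''}\otimes V$ factors through $\epsilon^{a'}\otimes J^{\otimes a''}\otimes V'$, which is null by the first claim.
\end{proof}

\section{The Loday construction of a bundle}\label{sec:loday}

In this section, we recall the Loday construction, its weight filtration, and its relation to mapping spaces. These are well known, see \cite{And72,BeGi91,Pir00,PT03,GTZ10}. We give the arguments because we need naturality in the fiber. The point for us is Proposition~\ref{prop:filtration}.

\subsection{The weight filtration}

\begin{const}[The filtered Loday construction]\label{const:loday}
Let $A$ be a nonzero commutative differential graded $\Q$-algebra, and put $\overline A=A/\Q$. For a set $T$, let $A^{\otimes T}$ be the coproduct of copies of $A$ indexed by $T$. For a simplicial set $S$, let $\cL_S(A)$ be the normalized direct sum total complex of the simplicial object $[q]\mapsto A^{\otimes S_q}$. It computes the tensor $S\otimes A$ in the $\infty$-category of commutative algebras in $\cD$, naturally in $S$ and $A$ \cite{GTZ14}.

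Let $\cL_S^{\le w}(A)$ be the subcomplex given in simplicial degree $q$ by the sum of the subspaces $A^{\otimes T}$ with $T\subseteq S_q$ and $|T|\le w$. This is an exhaustive filtration, natural in $S$ and $A$, with $\cL^{\le 0}_S(A)=\Q$. We denote its layers by $\gr_w\cL_S(A)$.
\end{const}

Write $\Delta_w\subseteq S^w$ for the simplicial subset of tuples with two equal entries. Thus $\Delta_1$ is empty.

\begin{lem}\label{lem:layers}
For $w\ge1$, there is a natural isomorphism
\[
\gr_w\cL_S(A)\cong\bigl(\overline A{}^{\,\otimes w}\otimes C_*(S^w,\Delta_w)\bigr)_{\Sigma_w}.
\]
A weak equivalence $S\to S'$ induces a quasi-isomorphism on each stage of the filtration and on $\cL_S(A)$.
\end{lem}

\begin{proof}
In simplicial degree $q$, the $w$-th layer is the direct sum of the complexes $\overline A{}^{\,\otimes T}$ over the subsets $T\subseteq S_q$ with $w$ elements. Consider a simplicial operator. If it is injective on $T$, it maps this summand isomorphically onto the summand indexed by the image of $T$. Otherwise it lowers the filtration, and so acts by zero. The subsets $T$ are the $\Sigma_w$-orbits in $S_q^w\setminus(\Delta_w)_q$, and the formula follows.

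The subset $\Delta_w$ is a finite union of partial diagonals. Each intersection of these is naturally a power of $S$. By induction with the Mayer--Vietoris sequence, a weak equivalence induces a quasi-isomorphism on $C_*(\Delta_w)$, and hence on $C_*(S^w,\Delta_w)$. Rational coinvariants of a finite group are exact, so it induces a quasi-isomorphism on each layer. The last statement follows by induction on $w$ and passage to the union.
\end{proof}

Now let $A$ be a functor from a small category $I$ to nonzero commutative differential graded algebras. By Lemma~\ref{lem:layers}, Construction~\ref{const:loday} descends to a functor from the $\infty$-category of spaces to filtered objects of $\cD^I$. Composing with $b\mapsto F_b$ gives a filtered object
\[
\one=\cL^{\le0}\longrightarrow\cL^{\le1}\longrightarrow\cdots\longrightarrow\cL
\]
of $\cD^{I\times B}$, where $\cL(i,b)=F_b\otimes A_i$. We call it the \emph{Loday construction of $\xi$}.

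\begin{prop}\label{prop:filtration}
Let $w\ge 0$.
\begin{enumerate}
\item The object $\cL^{\le w}/\one$ has exponent at most $w$.
\item Suppose that $k>d$ and that every $\overline A_i$ is in degrees $\ge k$. Then $\cL/\cL^{\le w}$ is pointwise in degrees $\ge(w+1)(k-d)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices by Lemma~\ref{lem:exponent}(3) to show that $\gr_j\cL$ has exponent at most $1$ for each $j\ge1$. The assignment $(s_1,\dots,s_j)\mapsto(s_1;s_1,\dots,s_j)$ is a map of pairs
\[
(S^j,\Delta_j)\longrightarrow(S\times S^j,\ S\times\Delta_j).
\]
It is natural in $S$, and it is a section of the projection. Together with the K\"unneth equivalence, it gives a section of
\[
C_*(F_\bullet)\otimes C_*(F_\bullet^j,\Delta_j)\longrightarrow C_*(F_\bullet^j,\Delta_j)
\]
in $\cD^B$. So $C_*(F_\bullet^j,\Delta_j)$ has exponent at most $1$ by Lemma~\ref{lem:exponent}(2). Averaging over $\Sigma_j$ in Lemma~\ref{lem:layers} exhibits $\gr_j\cL$ as a retract of $\overline A{}^{\,\otimes j}\otimes C_*(F_\bullet^j,\Delta_j)$ in $\cD^{I\times B}$. We conclude by Lemma~\ref{lem:exponent}(1).

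For (2), choose a simplicial set of dimension $d$ modeling $F$. Its $j$-th power has dimension $jd$, so $C_*(F^j,\Delta_j)$ is in degrees $\ge -jd$. Hence $\gr_j\cL$ is pointwise in degrees $\ge j(k-d)$. The quotient $\cL/\cL^{\le w}$ is exhaustively filtered by the layers with $j\ge w+1$, and the claim follows.
\end{proof}

\subsection{Mapping spaces}

For a space $Y$, let $C^*(Y)$ be its commutative algebra of rational cochains, modeled by Sullivan's polynomial forms. For a space $S$, evaluation at the points of $S$ and the universal property of the tensor give a map of commutative algebras
\[
\theta\colon S\otimes C^*(Y)\longrightarrow C^*(\Map(S,Y)),
\]
which is natural in $S$ and $Y$.

\begin{prop}[cf.\ \cite{And72,PT03,GTZ10}]\label{prop:mapping}
Let $d\ge1$. If $Y$ is a $d$-connected finite complex and $S$ is a finite complex of dimension at most $d$, then $\theta$ is an equivalence.
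\end{prop}

\begin{proof}
For every such $S$, the space $\Map(S,Y)$ is connected and nilpotent with finitely generated homotopy groups, so its homology is of finite type \cite{HMR75}. We argue by induction on the dimension of $S$ and on the number of top cells. If $S$ is a finite set, the claim is the K\"unneth theorem.

Suppose that $S=S'\cup_{S^{j-1}}D^j$ with $1\le j\le d$. Then $\Map(S,Y)$ is the homotopy pullback of
\[
\Map(S',Y)\longrightarrow\Map(S^{j-1},Y)\longleftarrow\Map(D^j,Y).
\]
The middle space is simply connected, because $Y$ is $j$-connected. By the Eilenberg--Moore theorem \cite{EM66}, cochains take this pullback to a pushout of commutative algebras. The functor $-\otimes C^*(Y)$ also preserves pushouts. The map $\theta$ is an equivalence for $S'$, $S^{j-1}$ and the contractible space $D^j$, so it is an equivalence for $S$.
\end{proof}

\section{Bundles of small macroscopic dimension}\label{sec:upper}

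In this section, we prove the upper bounds. Asphericity is not needed until the last step, so we work with an arbitrary finite connected simplicial complex $K$. We fix an integer $k>d$ and write $K^{(k)}$ for the $k$-skeleton.

\subsection{Sweepouts by fibers}

\begin{const}[The space of small fibers]\label{const:W}
Let $P$ be the poset of simplices of $K$. For $\sigma\in P$, let $Y_\sigma$ be the $k$-skeleton of the closed simplex $\sigma$. It is a $(k-1)$-connected finite complex. Let $\cP\to B$ be the principal $\Diff(F)$-bundle of $\xi$, and define
\[
W_\sigma=\cP\times_{\Diff(F)}\Map(F,Y_\sigma).
\]
A point of $W_\sigma$ is a point $b\in B$ together with a map $\gamma\colon F_b\to Y_\sigma$. Set
\[
W=\hocolim_{\sigma\in P}W_\sigma .
\]
We use the standard model, which is glued from the products $\Delta^j\times W_{\sigma_0}$ indexed by the chains $\sigma_0<\dots<\sigma_j$. The nerve of $P$ is the barycentric subdivision of $K$, so there is a projection $\rho\colon W\to K$. There is also a map $W\to B$, and the inclusions $Y_\sigma\subseteq K^{(k)}$ induce a map
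\[
W\longrightarrow\cP\times_{\Diff(F)}\Map(F,K^{(k)})
\]
over $B$.
\end{const}

\begin{lem}\label{lem:W}
\leavevmode
\begin{enumerate}
\item A map $v\colon M\to W$ determines a $\xi$-bundle $p\colon E\to M$ and a map $h\colon E\to K^{(k)}$. For every $y\in E$, the points $h(y)$ and $\rho vp(y)$ lie in a common simplex of $K$.
\item The space $W$ is connected, and $\rho$ is surjective on fundamental groups.
\item If $B$ is simply connected and $k\ge d+2$, then $\rho$ is an isomorphism on fundamental groups.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $E$ be the pullback of $\xi$ along $M\to W\to B$. Let $h$ be adjoint to the composite of $v$ with the last map in Construction~\ref{const:W}. Suppose that $v(m)$ is represented by $(t,b,\gamma)\in\Delta^j\times W_{\sigma_0}$, for a chain $\sigma_0<\dots<\sigma_j$. Then $\rho v(m)\in\sigma_j$, and $h$ maps the fiber over $m$ into $\sigma_0\subseteq\sigma_j$.

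Since $Y_\sigma$ is $d$-connected, the space $\Map(F,Y_\sigma)$ is connected, and so is $W_\sigma$. Under the hypotheses of (3), the space $\Map(F,Y_\sigma)$ is simply connected, and so is $W_\sigma$. The maps $W_\sigma\to *$ are therefore $1$-connected in the first case and $2$-connected in the second. Homotopy colimits preserve the connectivity of maps, which proves (2) and (3).
\end{proof}

The following result is our quantitative form of Goodwillie's theorem.

\begin{thm}\label{thm:lifting}
Let $n\ge1$ and $k>d$, and suppose that $g(\xi)\,(k-d)\ge n$. Then $\rho_*\colon H_n(W)\to H_n(K)$ is surjective.
\end{thm}

\begin{proof}
We show that $\rho^*\colon H^n(K)\to H^n(W)$ is injective. Let $w\ge0$ be the least integer with $(w+1)(k-d)\ge n$. The hypothesis gives $w<g(\xi)$, whether or not $g(\xi)$ is finite. Thus $\epsilon^w$ is not null.

Let $\cL\in\cD^{P^{\op}\times B}$ be the Loday construction of $\xi$ for the diagram $\sigma\mapsto C^*(Y_\sigma)$. In this proof, $\Gamma$ denotes the limit over $P^{\op}\times B$. By Proposition~\ref{prop:mapping}, we have a natural equivalence
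\[
\cL(\sigma,b)\simeq C^*(\Map(F_b,Y_\sigma)).
\]
Cochains take homotopy colimits to limits. Therefore $\Gamma(\one)\to\Gamma(\cL)$ is identified with the pullback map $C^*(K\times B)\to C^*(W)$.

Let $\alpha\in H^n(K)$ satisfy $\rho^*\alpha=0$. Pulling back to $K\times B$, we regard $\alpha$ as a map $\one\to\one[n]$ in $\cD^{P^{\op}\times B}$. Its composite with $\one[n]\to\cL[n]$ is null, so it factors as
\[
\one\overset{\beta}{\longrightarrow}(\cL/\one)[n-1]\longrightarrow\one[n].
\]
The reduced cochains of each $Y_\sigma$ are in degrees $\ge k$. By Proposition~\ref{prop:filtration}(2) and the choice of $w$, the object $\cL/\cL^{\le w}$ is pointwise in degrees $\ge n$. Hence $H^{n-1}\Gamma(\cL/\cL^{\le w})=0$, and $\beta$ lifts to
\[
V=(\cL^{\le w}/\one)[n-1].
\]
So $\alpha$ factors through $V$, and consequently $\alpha\otimes\epsilon^w$ factors through $V\otimes\epsilon^w$. The latter map is null by Proposition~\ref{prop:filtration}(1). We have shown that
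\[
\alpha\otimes\epsilon^w=0\quad\text{in }H^n\Gamma(J^{\otimes w}).
\]

The poset $P$ is finite, and $J$ is constant along $P$. Therefore
\[
\Gamma(J^{\otimes w})\simeq C^*(K)\otimes\Gamma(B;J^{\otimes w}).
\]
Under this equivalence, $\alpha\otimes\epsilon^w$ is the tensor product of $\alpha\in H^n(K)$ with the nonzero class $\epsilon^w\in H^0\Gamma(B;J^{\otimes w})$. Since we work over a field, it follows that $\alpha=0$.
\end{proof}

\subsection{Realization by manifolds}

\begin{thm}\label{thm:realization}
Let $n\ge2$ and $k>d$, and suppose that $g(\xi)\,(k-d)\ge n$. For every $a\in H_n(K)$, there are a closed connected oriented $n$-manifold $M$, a map $f\colon M\to K$, a $\xi$-bundle $p\colon E\to M$, and a map $h\colon E\to K^{(k)}$ with the following properties.
\begin{enumerate}
\item The class $f_*[M]$ is a positive multiple of $a$, and $f$ is surjective on fundamental groups.
\item For every $y\in E$, the points $h(y)$ and $fp(y)$ lie in a common simplex. In particular, $h$ is homotopic to $fp$.
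\end{enumerate}
If in addition $B$ is simply connected, $n\ge4$ and $k\ge d+2$, then $f$ can be chosen to be an isomorphism on fundamental groups.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:lifting}, the class $a$ lifts to $H_n(W)$. By Thom's theorem \cite{Tho54}, a positive multiple of the lift is represented by a map $v\colon M\to W$ from a closed oriented manifold. Since $W$ is connected, we can make $M$ connected by taking connected sums. Using Lemma~\ref{lem:W}(2), choose finitely many loops in $W$ whose images generate $\pi_1K$. For each of them, take a connected sum with $S^1\times S^{n-1}$, mapped to that loop through the projection to $S^1$. These changes do not affect $v_*[M]$. Now $f=\rho v$ satisfies (1), and Lemma~\ref{lem:W}(1) provides $E$ and $h$ satisfying (2).

Under the additional hypotheses, $\pi_1W\cong\pi_1K$ by Lemma~\ref{lem:W}(3). This group is finitely presented, so the kernel of the surjection $\pi_1M\to\pi_1W$ is normally generated by finitely many elements. Represent them by disjoint embedded circles, which have trivial normal bundles because $M$ is oriented. The circles are null-homotopic in $W$, so $v$ extends over the trace of surgery on them. As $n\ge4$, the surgery replaces $\pi_1M$ by its quotient by the kernel. We apply Lemma~\ref{lem:W}(1) to the resulting manifold.
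\end{proof}

We now return to the aspherical manifold $X$, and we fix a triangulation of it.

\begin{lem}\label{lem:skeleton}
Let $f\colon M\to X$ and $p\colon E\to M$ be as in the definition of $\md_\xi(X)$. If $fp$ is homotopic to a map $h\colon E\to X^{(k)}$, then $\dmc\widehat E\le k$.
\end{lem}

\begin{proof}
The manifold $\widehat E$ is connected, because $F$ is connected and $f$ is surjective on fundamental groups. The map $h$ lifts to a $\pi_1X$-equivariant map $\widehat h\colon\widehat E\to\widetilde X$ with image in the $k$-skeleton. The group acts properly and cocompactly on both spaces, so $\widehat h$ is a quasi-isometry. The preimages of the open stars of the vertices form a uniformly bounded open cover of $\widehat E$. Its multiplicity is at most $k+1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmA}]
Take $k=d+\lceil n/g\rceil$ if $g$ is finite, and $k=d+1$ otherwise. In both cases $k>d$ and $g\,(k-d)\ge n$. Apply Theorem~\ref{thm:realization} with $K=X$ and $a=[X]$, and then apply Lemma~\ref{lem:skeleton}.
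\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section, we show that the rational genus limits the drop in dimension. We write $H^*_c(Z)=\operatorname{colim}_C H^*(Z,Z\setminus C)$, where $C$ runs over the compact subsets of $Z$. Throughout, $f\colon M\to X$ and $p\colon E\to M$ are as in the definition of $\md_\xi(X)$. Their lifts to the covers are denoted by $\widehat f$ and $\widehat p$.

\subsection{The general case}

We start with a standard nerve argument.

\begin{lem}\label{lem:nerve}
Let $Z$ be a locally compact metrizable space, and let $\phi\colon Z\to\widetilde X$ be a proper map. Suppose that $Z$ has an open cover of multiplicity at most $m$ whose members have uniformly bounded images under $\phi$. Then $\phi^*\colon H^j_c(\widetilde X)\to H^j_c(Z)$ is zero for $j\ge m$.
\end{lem}

\begin{proof}
Since $\widetilde X$ is contractible and $\pi_1X$ acts freely, there is an equivariant homotopy
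\[
\lambda\colon\widetilde X\times\widetilde X\times[0,1]\longrightarrow\widetilde X
\]
from the first projection to the second. By cocompactness, the diameter of the path $\lambda(x,x',-)$ is bounded in terms of the distance from $x$ to $x'$. In particular, two proper maps to $\widetilde X$ at bounded distance are properly homotopic.

After shrinking the cover, we may assume that it is locally finite and has no empty members. Its members are relatively compact. Hence its nerve $\cN$ is a locally finite complex of dimension less than $m$, and a partition of unity gives a proper map $\nu\colon Z\to\cN$.

Order the vertices of $\cN$. Define $\mu\colon\cN\to\widetilde X$ on the vertex corresponding to a member $U$ by choosing a point of $\phi(U)$. Extend it inductively over each simplex by using $\lambda$ to cone off to the last vertex. Since $\dim\cN<m$, the images of the simplices are uniformly bounded. Thus $\mu\nu$ is at bounded distance from $\phi$. The map $\mu$ is proper, because only finitely many members of the cover meet the preimage under $\phi$ of a given bounded set.

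It follows that $\phi^*$ factors through $H^j_c(\cN)$, which vanishes for $j\ge m$.
\end{proof}

The map $\widehat f\colon\widehat M\to\widetilde X$ is proper of degree $\deg f\ne0$, so it is nonzero on $H^n_c$. Lemma~\ref{lem:nerve} therefore gives $\dmc\widehat M\ge n$, and equality holds because $\widehat M$ is $n$-dimensional.

\begin{prop}\label{prop:lower}
If $g=g(\xi)$ is finite and $\dmc\widehat E\le k$, then $n<g\,(k+1)$.
\end{prop}

\begin{proof}
Let $q\colon Z\to\widehat M$ be the $g$-fold fiberwise join of $\widehat p$. It is a pullback of $\xi^{*g}$. Its fiber is compact, so $\phi=\widehat fq$ is proper.

Choose a uniformly bounded open cover of $\widehat E$ of multiplicity at most $k+1$. For each member $U$ and each $1\le i\le g$, put
\[
U_i=\{\,t_1y_1+\dots+t_gy_g\in Z\mid t_i>0\text{ and }y_i\in U\,\}.
\]
These sets form an open cover of $Z$ of multiplicity at most $g\,(k+1)$. Their images $\phi(U_i)=\widehat f\widehat p(U)$ are uniformly bounded. By Lemma~\ref{lem:nerve}, the map $\phi^*$ vanishes on $H^j_c$ for $j\ge g\,(k+1)$.

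It remains to see that $\phi^*$ is nonzero on $H^n_c$. Let $\mathcal A\in\cD^{\widehat M}$ be the pullback of $C^*(F_\bullet^{*g})$. For an open subset $O\subseteq\widehat M$, the complex $C^*(Z,q^{-1}O)$ is the fiber of the restriction map
\[
\Gamma(\widehat M;\mathcal A)\longrightarrow\Gamma(O;\mathcal A).
\]
By Lemma~\ref{lem:join}, the unit $\one\to\mathcal A$ has a retraction. So the maps $H^*(\widehat M,O)\to H^*(Z,q^{-1}O)$ are injective. Taking the colimit over the complements of compact sets shows that $q^*$ is injective on $H^*_c$. Since $\widehat f^*$ is nonzero on $H^n_c$, so is $\phi^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The upper bounds were proved in Section~\ref{sec:upper}. For an integer $k$, the inequality $n<g\,(k+1)$ is equivalent to $k\ge\lfloor n/g\rfloor$. So the lower bound is Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
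We have $k\ge d+2$ and $g(\xi)\,(k-d)\ge n$. The first assertion is therefore the last part of Theorem~\ref{thm:realization}, applied to $[X]$. Since $f$ is an isomorphism on fundamental groups, $\widehat M=\widetilde M$, and we saw above that $\dmc\widehat M=n$. If $F$ is simply connected, then $p$ is also an isomorphism on fundamental groups, so $\widehat E=\widetilde E$. Lemma~\ref{lem:skeleton} completes the proof.
\end{proof}

\subsection{Sphere bundles}

When the genus is large, the term $d$ in the upper bound cannot be removed.

\begin{prop}\label{prop:spheres}
Let $\xi$ be an oriented $S^d$-bundle. If $X$ is nonpositively curved and $n\ge d+1$, then $\md_\xi(X)\ge d+1$.
\end{prop}

\begin{proof}
By the Cartan--Hadamard theorem, there is a $1$-Lipschitz diffeomorphism $\widetilde X\to\R^n$. Composing it with $\widehat f$ gives a proper map of nonzero degree
\[
\phi=(\phi_1,\phi_2)\colon\widehat M\longrightarrow\R^{d+1}\times\R^{n-d-1}.
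\]
Suppose that $\dmc\widehat E\le d$. Choose a locally finite, uniformly bounded open cover of $\widehat E$ of multiplicity at most $d+1$. Let $R$ bound the diameters of the images of its members under $\phi_1\widehat p$.

Let $\nu\colon\widehat E\to\cN$ be a map to the nerve given by a partition of unity. Define $\mu\colon\cN\to\R^{d+1}$ by sending the vertex corresponding to $U$ to a point of $\phi_1\widehat p(U)$ and extending affinely. Then $\mu\nu$ is within distance $R$ of $\phi_1\widehat p$. As $\cN$ is a countable complex of dimension at most $d$, the map $\mu$ misses some point $o$.

Let $D$ be the closed ball of radius $R$ about $o$, and put $O=\phi_1^{-1}(\R^{d+1}\setminus D)$. Let $\omega_1\in H^{d+1}(\widehat M,O)$ be the pullback of a generator of $H^{d+1}(\R^{d+1},\R^{d+1}\setminus\{o\})$. The straight-line homotopy from $\phi_1\widehat p$ to $\mu\nu$ avoids $o$ on $\widehat p^{-1}O$. Hence $\widehat p^*\omega_1=0$.

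Now consider the Gysin sequence
\[
H^0(\widehat M,O)\overset{e}{\longrightarrow}H^{d+1}(\widehat M,O)\overset{\widehat p^*}{\longrightarrow}H^{d+1}(\widehat E,\widehat p^{-1}O).
\]
The first group vanishes, because $\widehat M$ is connected and $O$ is nonempty by the surjectivity of $\phi$. Thus $\omega_1=0$.

Let $\omega_2$ be the pullback under $\phi_2$ of a generator of $H^{n-d-1}(\R^{n-d-1},\R^{n-d-1}\setminus\{0\})$. The product $\omega_1\omega_2$ represents the image under $\phi^*$ of a generator of $H^n_c(\R^n)$. This image is nonzero, which is a contradiction.
\end{proof}

\section{Computations of the rational genus}\label{sec:computations}

In this section, we compute $g(\xi)$ for several families of bundles. Figure~\ref{fig:table} collects the results.

\begin{exm}\label{exm:transfer}
If $\xi$ has a section, then $g(\xi)=1$. The same holds if $\chi(F)\neq0$. Indeed, the fiberwise transfer of Becker and Gottlieb \cite{BG76} is a map $\one\to C_*(F_\bullet)$ whose composite with the augmentation is multiplication by $\chi(F)$.

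Whenever $g(\xi)=1$, we have $\md_\xi(X)=n$. The lower bound comes from Theorem~\ref{thmA}, and the product bundle over $X$ attains it.
\end{exm}

\begin{exm}\label{exm:hopf}
Let $r,N\ge1$, and let $L$ be the tautological line bundle over $\mathbb{CP}^{rN-1}$. The sphere bundle of $L^{\oplus r}$ has fiber $S^{2r-1}$ and Euler class $c_1(L)^r$. By Example~\ref{exm:sphere}, its genus is $N$. Thus every rate $1/N$ occurs for every odd sphere.
\end{exm}

\subsection{Compact structure groups}

\begin{prop}\label{prop:compact}
Let a compact Lie group $G$ with maximal torus $T$ act smoothly on $F$, and let $\xi$ be the bundle $EG\times_GF\to BG$. Then $g(\xi)=1$ if $F^T\ne\emptyset$, and $g(\xi)=\infty$ otherwise.
\end{prop}

\begin{proof}
Suppose that $F^T\ne\emptyset$. The pullback of $\xi$ to $BT$ has a section, so $\epsilon$ restricts to zero there. The fiber $G/T$ of $BT\to BG$ has nonzero Euler characteristic. By the transfer of Example~\ref{exm:transfer}, the restriction map $H^0\Gamma(BG;J)\to H^0\Gamma(BT;J)$ is injective. So $\epsilon=0$.

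Suppose that $F^T=\emptyset$. The genus cannot increase under pullback, so we may assume that $G=T$. By the Borel localization theorem \cite{Hsi75}, some nonzero homogeneous class $c\in H^*(BT)$ pulls back to zero on $ET\times_TF$. The total space of $\xi^{*N}$ is covered by the $N$ open sets $\{t_i>0\}$, and each of them maps to $ET\times_TF$ over $BT$. Hence $c^N$ pulls back to zero on that total space. But $c^N\ne0$, since $H^*(BT)$ is a polynomial ring. So the unit $\one\to C^*(F_\bullet^{*N})$ has no retraction, and Lemma~\ref{lem:join} gives $g(\xi)>N$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The dichotomy follows from Proposition~\ref{prop:compact}, Example~\ref{exm:transfer} and Theorem~\ref{thmA}. A maximal torus of $SO(d+1)$ has no fixed point on $S^d$ when $d$ is odd. The last assertion therefore follows from Proposition~\ref{prop:spheres}.
\end{proof}

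\subsection{Flat bundles}

For a topological group $G$, we write $G^\delta$ for the underlying discrete group. Flat bundles with holonomy in $G$ are the $\xi$-bundles for the universal bundle $\xi$ over $BG^\delta$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Write $d+1=2r$, and let $SL_{2r}(\R)$ act on the sphere of rays in $\R^{2r}$. The class $e^2$ is the top Pontryagin class of the associated vector bundle. By Chern--Weil theory, it vanishes rationally for every flat vector bundle over a closed manifold. By Thom's theorem, it then vanishes in $H^*(BSL_{2r}(\R)^\delta)$. Milnor \cite{Mil58} constructed flat $SL_2(\R)$-bundles over closed surfaces with nonzero Euler number. Products of $r$ of these show that $e\ne0$. So the genus is $2$.

Every power of the Euler class is nonzero in $H^*(B\Diff_+(S^d)^\delta)$. This is a theorem of Morita \cite{Mor84} for $d=1$, and of Nariman \cite{Nar} for all odd $d$. So in this case the genus is infinite. Both statements now follow from Theorem~\ref{thmA}.
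\end{proof}

\begin{rem}
The group of orientation preserving real analytic diffeomorphisms of the circle contains $SL_2(\R)$, acting on rays. The corresponding universal flat bundle therefore has genus at least $2$. Together with Theorem~\ref{thmA}, this gives the reformulation stated in the introduction.
\end{rem}

\begin{figure}[ht]
\centering
\small
$\begin{array}{c|c|c}
\text{bundle }\xi & g(\xi) & \md_\xi(X)\\ \hline
\text{with a section, or }\chi(F)\ne0 & 1 & n\\
\text{compact group, }F^T\ne\emptyset & 1 & n\\
\text{flat linear, odd sphere} & 2 & n/2+O(1)\\
\text{spheres in }L^{\oplus r}\text{ over }\mathbb{CP}^{rN-1} & N & n/N+O(1)\\
\text{flat smooth, odd sphere} & \infty & \le d+1\\
\text{compact group, }F^T=\emptyset & \infty & \le d+1
\end{array}$
\caption{The rational genus and the least macroscopic dimension. The error terms depend only on $d$.}
\label{fig:table}
\end{figure}

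\end{document}
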